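# Rigorous chaos in coupled slow-fast neuron models: From inhibitory gap junctions to topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that inhibitory coupling makes slow-fast denatured Morris–Lecar neurons chaotic. This had been inferred from simulations of two neurons at particular parameter values. Our result holds for all positive neuron parameters and for networks of any size, provided one gap junction is inhibitory enough. The two neurons it joins can then produce any sequence of bursts, with the bursting neuron and the spike count chosen freely from an alphabet that grows without bound with the inhibition. In the limit of strong inhibition the topological entropy is at least $\gamma/9$, where $\gamma$ is the recovery rate. The result covers thermally sensitive coupling at every temperature, Josephson junction coupling, and the higher-order ring-star network. For excitatory coupling we give an explicit threshold for global synchronization.

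## 1. Quotation

A finite time series can suggest chaos, but it cannot establish it. Here we establish it for coupled denatured Morris–Lecar neurons, without computer assistance. Under strong inhibition a spike acts like an elastic collision with a wall, and a burst like a ball bouncing along that wall. A long pause produces many bounces, and a tiny change in the last bounce changes the length of the next pause. This feedback generates every pattern of bursts over a large alphabet.

## 2. Introduction

The slow-fast denatured Morris–Lecar (dML) neuron of Schaeffer and Cain [1] is

$$\dot x=x^2(1-x)-y+I,\qquad \dot y=Ae^{\alpha x}-\gamma y,\qquad \dot I=\varepsilon\,(S(x)-I),\tag{2.1}$$

where $S(x)=\frac1{60}\left(1+\tanh\frac{0.05-x}{0.001}\right)$ and $A,\alpha,\gamma,\varepsilon>0$. Its variables are a voltage, a recovery variable and a slow current.

Ghosh *et al.* [2, 3] simulated small networks of these neurons. In [3] they fixed $A=0.0041$, $\alpha=5.276$, $\gamma=0.315$, $\varepsilon=0.0005$ and used the Hurst exponent, sample entropy and the $0$–$1$ test. They reported chaos for two neurons with inhibitory coupling strength $\theta<0$, and synchrony for strong excitatory coupling. With thermally sensitive coupling they saw chaos only above a reference temperature. In the ring-star network they saw none. To our knowledge, chaos has not been proved for any dML network.

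The closest analytical work concerns other models. Kristiansen and Pedersen [4] and Vo and Wang [5] explain mixed-mode oscillations and symmetry breaking under mutual inhibition. Drubi *et al.* [6] and Nijholt *et al.* [7] obtain chaos in diffusively coupled systems by tuning parameters near a degenerate equilibrium. Haiduc [8] and Pokrovskii *et al.* [9] construct chaos from canards, which are orbits that follow an unstable slow manifold.

This paper has two aims: (i) to prove chaos for every sufficiently inhibitory $\theta$, without tuning any other parameter, and (ii) to quantify it. We construct horseshoes with arbitrarily many symbols and show that the topological entropy satisfies

$$\liminf_{\theta\to-\infty}h(\theta)\ge\gamma/9 .$$

The threshold on $\theta$ is not explicit, and we do not claim that the horseshoes attract. So we do not decide whether the particular trajectories computed in [3] are chaotic.

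We borrow several tools. Piecewise smooth limits of exponential nonlinearities were studied by Jelbart *et al.* [10]. The topological argument combines Ważewski's exit principle with the crossing method of Kennedy and Yorke [11] and Pireddu and Zanolin [12]. Our contribution is the impact limit of the coupled neurons, the analysis of its bounces, and the resulting horseshoe.

Section 3 lists the coupling strategies and Section 4 develops the methods. Section 5 states and proves the main theorem. Section 6 treats excitatory coupling, and Section 7 concludes.

## 3. Coupling strategies

### 3.1 One gap junction in an arbitrary network

Consider $N\ge2$ neurons, with $y_i,I_i$ evolving as in (2.1) and

$$\begin{aligned}
\dot x_i&=x_i^2(1-x_i)-y_i+I_i+u_i(x,\phi)+\theta(x_{3-i}-x_i), && i=1,2,\\
\dot x_i&=x_i^2(1-x_i)-y_i+I_i+u_i(x,\phi), && i\ge3,\\
\dot\phi&=v(x,\phi), && \phi\in\mathbb T^m,\ m\ge0.
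\end{aligned}\tag{3.1}$$

The functions $u_i,v$ are smooth and independent of $\theta$, and $|u_i|\le L(1+\max_j|x_j|)$ for some $L$. The gap junction pair of [3] is the case $N=2$, $m=0$, $u=0$.

### 3.2 Thermally sensitive coupling

Here $\theta$ is replaced by $\theta\cdot1.3^{(T-T_{\rm ref})/10}$, where $T$ is the temperature in degrees Celsius. The dynamics depends only on this product.

### 3.3 Chemical and Josephson junction coupling

The currents $u_i$ may contain further gap junctions, chemical synapses and autapses of any fixed strengths. The Josephson model of [3] is (3.1) with $N=2$, $m=1$, $u_2=-u_1=I_c\sin\phi$ and $v=\mu(x_1-x_2)$.

### 3.4 Balanced networks and the ring-star network

Suppose every edge of a graph is a gap junction of strength $\theta$. Call the graph *balanced* if its nodes split into two classes so that every node has the same number $d\ge1$ of neighbors in the other class. Regular bipartite graphs and complete graphs of even order are balanced. States that are constant on each class form an invariant subspace, which carries the gap junction pair with strength $d\theta$.

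The higher-order ring-star network of [3] has equal pairwise strengths $\mu=\sigma$. It is therefore the complete graph on four nodes with edge strength $\mu+2\theta$, and it contains the pair with strength $2(\mu+2\theta)$.

## 4. Methods

A *spike* of neuron $i$ is a maximal time interval on which $x_i>0$.

### 4.1 Rescaling: turning spikes into impacts

Put $k=-\theta>0$, $\delta=k^{-1/2}$, and

$$a=-\delta x_1,\quad b=-\delta x_2,\quad p=\delta^3y_1,\quad q=\delta^3y_2,\quad \tau=t/\delta^2 .$$

We confine the remaining variables to the compact set $\Xi$ on which every $I_i\in[0,1/30]$ and

$$x_i\ge-2k^{1/3},\qquad \mathcal E_i:=\tfrac12(y_i-k)^2+\tfrac A\alpha e^{\alpha x_i}\le k^2\qquad(i\ge3).$$

If $m=0$, then $\Xi$ is convex.

For large $k$, the set $\Xi$ is forward invariant as long as $|a|,|b|\le3$. Indeed, all voltages are then $O(\sqrt k)$, so $|I_i+u_i|=O(\sqrt k)\le k/2$. Hence

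$$\dot{\mathcal E}_i=-\gamma y_i(y_i-k)+Ae^{\alpha x_i}\big(x_i^2(1-x_i)+I_i+u_i-k\big)\le-\gamma\mathcal E_i+\tfrac12\gamma k^2+O(1),$$

which is negative at $\mathcal E_i=k^2$. At $x_i=-2k^{1/3}$ we have $\dot x_i\ge8k-(1+\sqrt2)k-k/2>0$. The bounds on $I_i$ persist because $0<S<1/30$.

In this region, with primes denoting $d/d\tau$,

$$a'=U+O(\delta),\quad b'=V+O(\delta),\quad p'=G(a)-\gamma\delta^2p,\quad q'=G(b)-\gamma\delta^2q,\tag{4.1}$$

where

$$U=p+a-a^3-b,\qquad V=q+b-b^3-a,\qquad G(s)=A\delta^5e^{-\alpha s/\delta}.$$

The *impact system* is defined on $a,b\ge0$ by

$$a'=U,\qquad b'=V,\qquad p'=q'=0,\tag{4.2}$$

together with two rules. At $a=0$ we replace $p$ by $p-2U$, which reverses $U$. At $b=0$ we replace $q$ by $q-2V$, which reverses $V$. An impact is *regular* if it is transversal and away from the corner. This system contains no parameters, and it is symmetric under $(a,p)\leftrightarrow(b,q)$.

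**Lemma 1.** *Take a finite orbit segment of the impact system with $a,b<2$, endpoints off the walls, and finitely many impacts, all regular. Take solutions of (4.1) with $\delta\to0$ whose initial values $(a,b,p,q)$ tend to its initial point, the other variables lying in $\Xi$. Then $(a,b)$ converges uniformly to the segment, and $(p,q)$ converges uniformly away from the impact times. For small $\delta$, the spikes of neurons 1 and 2 correspond one-to-one, in order, to the impacts on $a=0$ and $b=0$.*

*Proof.* Away from the walls $G\to0$, Gronwall's inequality applies, and there are no spikes. So it suffices to cross one impact, say on $b=0$ at time $\tau_0$ with $V=-w<0$.

Work on $J=[\tau_0-\Delta,\tau_0+\Delta]$, with $\Delta$ small and fixed. Set $\Phi=\delta G(b)/\alpha$ and $\mathcal E=V^2/2+\Phi$. While $|V|\le2w$ and $(a,b,p)$ is near its value at the impact,

$$V'=G(b)+O(1),\qquad \mathcal E'=VV'-G(b)b'=O(1)+O(\delta)G(b).$$

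The first equation gives $\int G(b)\,d\tau=O(1)$. The second then gives $|\mathcal E(\tau)-\mathcal E(\tilde\tau)|\le C|\tau-\tilde\tau|+O(\delta)$. For small $\Delta$ and $\delta$ we obtain $w^2/4\le\mathcal E\le w^2$, so the assumed bounds persist throughout $J$. Moreover $\int_J\Phi\,d\tau\to0$, and $\Phi\le w^2$ implies $b\ge-O(\delta\log(1/\delta))$.

By the theorems of Arzelà–Ascoli and Helly, every subsequence has a further subsequence along which $a,b,p,\mathcal E$ converge uniformly and $V$ converges pointwise. In the limit, $b\ge0$, $\mathcal E$ is continuous, and $V+C\tau$ is nondecreasing. Also $b'=V=\pm\sqrt{2\mathcal E}$ almost everywhere.

Since $\Delta$ is small, this sign can only change from minus to plus. It is minus before $\tau_0$, and $b\ge0$ forces it to change at $\tau_0$. Thus $V(\tau_0+)=w$. Afterwards $b>0$ and $q$ is constant, so the limit is the reflected orbit.

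Finally, for small $\delta$ the function $V$ vanishes somewhere in $J$. There $\Phi\ge w^2/4$, so $b<0$. At any zero of $b$ we have $\Phi=O(\delta^6)$, so $|V|>w/2$. Since $V'\ge-C$, a downward zero of $b$ cannot follow an upward one in $J$. Hence there is exactly one spike. ∎

### 4.2 Saddles: starting a burst

In Sections 4.2–4.4 we consider only the impact system, and all constants are absolute. Between impacts,

$$U'=(1-3a^2)U-V,\qquad V'=(1-3b^2)V-U.\tag{4.3}$$

So the velocity quadrants $\{U<0<V\}$ and $\{V<0<U\}$ are forward invariant until the next impact. The slope $\omega=V/U$ satisfies

$$\omega'=\omega^2-1+3(a^2-b^2)\omega,\qquad U'/U=1-3a^2-\omega.\tag{4.4}$$

For $0\le p\le1/10$, let $\bar a(p)\in[1,1.05)$ solve $\bar a^3-\bar a=p$. Since $a-a^3<0.39$ for $a\ge0$, the inequality $U>0$ implies

$$a<\bar a(p),\qquad b<1/2,\qquad\text{and}\quad V'<0\ \text{ whenever }V\le0.\tag{4.5}$$

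Consequently an orbit with $b>0$ and $V\le0<U$ goes on to a regular impact on $b=0$.

**Lemma 2.** *Let $0\le p\le1/10$, $q\ge0$ and $p+q>0$. If $q\ge\bar a(p)$, then (4.2) has no equilibrium with $a,b>0$. Otherwise it has exactly one, denoted $e(p,q)$. This is a hyperbolic saddle depending smoothly on $(p,q)$. Its unit eigenvectors can be chosen with signs $v_u=(-,+)$ (unstable) and $v_s=(+,+)$ (stable).*

*Proof.* On the nullcline $b=p+a-a^3$, $0<a<\bar a(p)$, we must solve $q=b^3-b+a$. The right side has derivative $1-(1-3a^2)(1-3b^2)$, which is positive because $b<1/2$. It therefore increases from $p^3-p$ to $\bar a(p)$. The same derivative is minus the determinant of the matrix in (4.3). That matrix is symmetric with negative off-diagonal entries, which gives the signs. ∎

By symmetry $e(p,q)$ is also defined with the roles of $p$ and $q$ exchanged. For $z=(p,q)$, let $\Gamma(z)$ be the orbit of the impact system that leaves $e(z)$ in the direction $v_u$.

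### 4.3 An adiabatic estimate: counting the spikes

**Lemma 3.** *There is $r_0\in(0,1/50)$ with the following property. Let $z=(p_0,q_0)$ satisfy $p_0,q_0\ge0$ and $p_0+q_0=2r^3$, with $0<r\le r_0$. Then $\Gamma(z)$ begins with one regular impact on $a=0$, after which $0<p\le5r$. This is followed by a finite string of at least $r^{-1/3+o(1)}$ regular impacts on $b=0$. Throughout this part of the orbit $U>0$, and after the last impact of the string $a,q>5/6$. Here $o(1)\to0$ as $r\to0$, uniformly in $z$.*

*Proof.* Write $\ell=\log(1/r)$, $X=U+V$ and $Y=U-V$. By (4.3),

$$X'=-3a^2U-3b^2V,\qquad Y'=(2-3a^2)Y+3(b^2-a^2)V.\tag{4.6}$$

*Step 1: the first impact.* At the saddle, $a^3+b^3=2r^3$ and $2(a-b)=q_0-p_0+a^3-b^3$. Hence $e(z)=(r,r)+O(r^3)$.

By (4.4), the slope starts in an interval $|\omega+1|\le Cr^2$ which is forward invariant while $a,b\le3r$. Also $U<0$ and $U'<0$. So the orbit hits $a=0$ regularly, at $b=2r+O(r^3)$. Just afterwards,

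$$p=2b-p_0=4r+O(r^3),\quad X=4r+O(r^3),\quad Y=b^3-p_0-q_0=6r^3+O(r^5).$$

*Step 2: growth of $Y$.* Restart time at this impact, and follow the orbit while $\tau\le2\ell$, $0<Y\le r$, $3r\le X\le5r$ and $b>a$. On this interval $U,V>0$, $a,b=O(r\ell)$, $X=4r+O(r^3\ell^3)$ and $Y'\ge Y$. Therefore $\int Y\,d\tau\le r$, and

$$b-a=2r+O(r^3)-\textstyle\int Y\,d\tau\ge r/2.$$

Since $Y\ge5r^3e^\tau$, the interval ends with $Y=r$. At that moment $X/Y=4+o(1)$ and $r\le b=O(r\ell)$.

*Step 3: the bounces become shallow.* Suppose that at some instant

$$Y=Y_0>0,\quad 1<R:=X/Y\le\ell^2,\quad 0\le b=b_0\le\ell^2Y_0,\quad a+b+X\le r^{2/3}.$$

Restart time and follow (4.2) for $0\le\tau\le3\log\ell$, ignoring the wall. By Gronwall's inequality $a^2,b^2\le r$ throughout. Variation of constants in (4.6) gives

$$X=Y_0\big(R+O(r^{1/2})\big),\qquad Y=Y_0\big(e^{2\tau}+O(r^{1/2})\big),$$

$$b=b_0+\frac{Y_0\tau}{2}\Big(R-\frac{e^{2\tau}-1}{2\tau}+O(r^{1/2})\Big).$$

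So $U>0$, and the orbit hits $b=0$ at a time $s<3\log\ell$. The impact is regular by (4.5), and it exchanges $X$ and $Y$. The new ratio is $R^+=(1+o(1))e^{2s}/R$, and $R^+>1$ because now $V>0$. The quantity $a+X$ has grown by a factor of at most $\ell^8$.

Starting from the state in Step 2 we get $e^{2s}=O(\ell)$, so $R^+\le\ell^2$. From then on $b_0=0$. Fix a small $\chi>0$. If $R\ge1+\chi$, then $(e^{2s}-1)/(2s)=R+O(r^{1/2})$. Thus $s$ is bounded away from zero, and

$$R^+=(1+o(1))\,R\,(s/\sinh s)^2\le(1-c)R,\qquad c=c(\chi)>0.$$

After $O(\log\ell)$ impacts we therefore have $R<1+\chi$, which gives $0<\omega<\chi$. Up to that impact,

$$a+X\le r\,\ell^{O(\log\ell)}=r^{1-o(1)},$$

so the hypotheses of this step hold at each repetition.

*Step 4: the bounces stay shallow.* Restart time once more, and put

$$\beta=b/U,\qquad \nu=(\omega^2+\beta)^{1/2},\qquad H=\tfrac12\omega^2+\beta-\big(a^2+\tfrac13\big)\beta\omega .$$

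Impacts on $b=0$ leave $H$ unchanged. Follow the orbit while $a\le9/10$ and $\nu\le\nu_0$, where $\nu_0$ is a small constant. Then $H$ is comparable to $\nu^2$, and

$$a'=U=\frac{p+a-a^3}{1+\beta}\in[a/6,\,1/2].$$

From (4.4) and $\beta'=\omega-(1-3a^2-\omega)\beta$ we obtain

$$\big(\tfrac12\omega^2+\beta\big)'=3a^2\omega^2-(1-3a^2)\beta+O(\nu^3),\qquad(\beta\omega)'=\omega^2-\beta+O(\nu^3).$$

Combining these,

$$H'=\big(4a^2-\tfrac23+O(\sqrt H)\big)H.\tag{4.7}$$

Since $a'\ge a/6$, we have $\int a^2d\tau\le3$. For small $\nu_0$ it follows that $H\le e^{12}H(0)e^{-\tau/2}$. Choosing $\chi$ small therefore keeps $\nu<\nu_0$. It also follows that $\int\sqrt H\,d\tau$ is bounded, so (4.7) shows that $H$ is comparable to $H(0)e^{-2\tau/3}$.

Between impacts $-2\le\omega'\le-1/2$, and at impacts $|\omega|=\sqrt{2H}$. So the impacts are regular and do not accumulate, and $a$ reaches $9/10$ at a finite time $\tau_*$. As $|\omega|\le Ce^{-\tau/3}$, an impact-free subinterval of $[0,\tau_*]$ starting at $\tau$ has length $O(e^{-\tau/3})$.

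Finally, $(a+p)'\le a+p$, and initially $a+p\le r^{1-o(1)}$. Hence $\tau_*\ge(1-o(1))\ell$, and $[\tau_*-1,\tau_*]$ contains at least $r^{-1/3+o(1)}$ impacts. After the last of them, $a=9/10-o(1)$ and $q=a+V>a$. ∎

### 4.4 The last bounce: separating the spike counts

A *flight* is the motion that starts after an impact on $b=0$ with $U,V>0$. There are three possibilities.

- The flight *returns* if $V$ vanishes first. It enters $\{V<0<U\}$ and ends in another regular impact on $b=0$.
- It *escapes* if $U$ vanishes first. It then enters $\{U<0<V\}$.
- It is *captured* if neither vanishes. By (4.5) and Lemma 2 it converges monotonically to $e(p,q)$.

The first two conditions are open. A flight with $q\ge\bar a(p)$ must escape, since there is no saddle and a return would require $q<a<\bar a(p)$.

For $z$ as in Lemma 3, let $\mathcal N(z)$ count the impacts of $\Gamma(z)$ on $b=0$ before its first non-returning flight. Split $\{\mathcal N=n\}$ into the set $E_n$ where that flight escapes and the set $Z_n$ where it is captured. Each $E_n$ is relatively open.

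**Lemma 4.** *The number $\mathcal N(z)$ is finite. Every point of $Z_n$ has a neighborhood contained in $E_n\cup Z_n\cup E_{n+1}$.*

*Proof.* By Lemma 3 we need only consider flights with $a>5/6$. Take one that returns, with initial slope $\omega_+>0$ and final slope $-\omega_-<0$. Along it $3(a^2-b^2)>1$, by (4.5). By (4.4), $U$ decreases while $\omega\ge-1$. Let $b_*,U_*$ be the values at the top, where $V=0$.

On the way up $\omega<1$, because $\omega'>0$ whenever $\omega\ge1$. Also $-\omega'\le1-\omega$. Hence

$$b_*=\int\omega U\,d\tau\ge U_*\int_0^{\omega_+}\frac{s\,ds}{1-s}\ge U_*\Big(\frac{\omega_+^2}2+\frac{\omega_+^3}3\Big).\tag{4.8}$$

On the way down, $-\omega'\ge1$ while $-1\le\omega\le0$. If $\omega_-\le1$, the slope therefore stays in this range, and

$$b_*=\int|\omega|U\,d\tau\le U_*\,\omega_-^2/2.\tag{4.9}$$

If instead $\omega_->1$, then at the impact

$$U=(\bar a^3-a^3)-(\bar a-a)\ge(3a^2-1)(\bar a-a)\ge\bar a-a.$$

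After it $q=a+\omega_-U>\bar a$, so the next flight escapes.

Thus either the next flight escapes, or $\omega_+^2+\frac23\omega_+^3\le\omega_-^2\le1$. The next flight starts with slope $\omega_-$, so the second alternative cannot repeat forever. Hence $\mathcal N$ is finite.

Now let $z\in Z_n$. On its captured flight $U\to0$ while $b$ increases, so $b>U$ at some time. For nearby parameters the first $n$ impacts persist, and the next flight also reaches $b>U$ with $U,V>0$. If that flight returns, then $b_*>U_*$. This contradicts (4.9) unless $\omega_->1$, so the following flight escapes. ∎

In particular $\mathcal N$ is locally bounded. We can therefore define an absolute constant

$$n_0=1+\max\{\mathcal N(p,q):p,q\ge0,\ p+q=2r_0^3\}.$$

### 4.5 Crossing paths: locating periodic solutions

Let $\Sigma=[-\rho,\rho]\times\mathcal C$, with first coordinate $\xi$. A path in $\Sigma$ is *crossing* if it joins $\xi=-\rho$ to $\xi=\rho$, in either direction. A continuous map $\psi:K\to\Sigma$ on a compact set $K\subset\Sigma$ *stretches* if every crossing path has a subpath in $K$ whose image is crossing. The next lemma is due to Pireddu and Zanolin [12]. We include the short proof.

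**Lemma 5.** *If $\mathcal C$ is a compact convex subset of a Euclidean space, every stretching map has a fixed point.*

*Proof.* The compact set $B=\{w\in K:\xi(\psi(w))=\xi(w)\}$ meets every crossing path. Let $f=-\operatorname{dist}(\cdot,B)$ on the path components of $\Sigma\setminus B$ that meet $\xi=-\rho$, and $f=\operatorname{dist}(\cdot,B)$ elsewhere. Then $f$ is continuous, with $f\le0$ on $\xi=-\rho$ and $f\ge0$ on $\xi=\rho$.

Extend the second component of $\psi$ to a continuous map $g:\Sigma\to\mathcal C$. By Brouwer's theorem the map $(\xi-f,g)$, with its first component truncated to $[-\rho,\rho]$, has a fixed point. There $f=0$, so this point is fixed by $\psi$. ∎

## 5. Results

A *burst of type* $(j,n)$, with $j\in\{1,2\}$, is one spike of neuron $3-j$ followed by $n$ spikes of neuron $j$. Let $h(\theta)$ be the supremum of the topological entropy of (3.1), per unit of the original time $t$, over compact invariant sets.

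**Theorem.** *Fix any $A,\alpha,\gamma,\varepsilon>0$ and any network (3.1). For every integer $M\ge n_0$ there are $k_M,C_M>0$ such that the following hold for all $\theta<-k_M$, with $\mathcal A=\{1,2\}\times\{n_0,\dots,M\}$.*

*(a) There is a compact set $\Lambda$ in a cross-section whose first-return map is a homeomorphism and factors continuously onto the full shift on $\mathcal A^{\mathbb Z}$. The factor map records the types of the successive bursts of neurons 1 and 2. Each burst lasts at most $C_M/|\theta|$. Between bursts, neither neuron spikes for a time longer than $1/\gamma$.*

*(b) If $m=0$, every periodic sequence in $\mathcal A^{\mathbb Z}$ is produced by a periodic solution.*

*Moreover,*

$$\liminf_{\theta\to-\infty}h(\theta)\ge\frac\gamma9 .\tag{5.1}$$

*Proof.* We call $p+q$ the *level*. By Lemma 3, choose $r<r_0$ so that $\mathcal N>M$ at level $2r^3$. All other constants are chosen next, and $\delta$ is taken small last.

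**Step 1: separating sets.** Let

$$D=\{(p,q):p,q\ge0,\ 2r^3\le p+q\le2r_0^3\},$$

and restrict $\mathcal N,E_n,Z_n$ to $D$. For $n_0\le n\le M$, Lemma 4 shows that

$$D_n^-=\{\mathcal N\le n\}\setminus Z_n,\qquad D_n^+=\{\mathcal N>n\}$$

are disjoint and open in $D$. The first contains the upper edge of $D$, at level $2r_0^3$, and the second contains the lower edge. Their complement $Z_n$ is therefore compact and nonempty. The function $f_n$, equal to $\pm\operatorname{dist}(\cdot,Z_n)$ on $D_n^\pm$ and to zero on $Z_n$, is continuous.

**Step 2: a tube around the saddles.** Let $Q$ be the union of

$$\{0\le p\le1/10,\ \ 0\le q\le\bar a(p)-\kappa,\ \ p+q\ge2r^3\}$$

and its mirror image. On the captured flights coming from $Z_{n_0},\dots,Z_M$, the values $(p,q)$ form a compact set with $0<p<1/10$ and $5/6<q<\bar a(p)$. Choose $\kappa\in(0,1/10)$ so that this set lies in the interior of $Q$.

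Write $(a,b)=e(p,q)+\xi v_u+\zeta v_s$, and define

$$\mathcal T=\{(p,q)\in Q,\ |\xi|\le\rho,\ |\zeta|\le\rho^{3/2}\}\times\Xi,\qquad F_\pm=\mathcal T\cap\{\xi=\pm\rho\}.$$

For (4.2) we have $\xi'=\lambda_u\xi+O(\rho^2)$ and $\zeta'=\lambda_s\zeta+O(\rho^2)$, with $\lambda_s<0<\lambda_u$ uniformly on $Q$. Fix $\rho$ so small that the following hold.

- Both $a$ and $b$ lie in $(0,2)$ on $\mathcal T$.
- The flow points strictly outward on $F_\pm$ and strictly inward on $|\zeta|=\rho^{3/2}$.
- We have $U<0<V$ on $F_+$ and $V<0<U$ on $F_-$.
- An orbit of (4.2) that stays in $\mathcal T$ for all positive (negative) times lies on the local stable (unstable) manifold of its saddle. The local unstable manifold meets $\xi=\rho$ in one point $g(p,q)$, which is continuous in $(p,q)$.

For small $\delta$, the second property also holds for (4.1). On $\mathcal T$ the terms $G(a),G(b)$ are positive and exponentially small. So the level decays exponentially, at rate $\gamma+o(1)$ in the time $t$.

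The pair $(p,q)$ can leave $Q$ only through the bottom level $2r^3$. This is immediate on the straight sides. On $q=\bar a(p)-\kappa$ it follows from $q-p\,d\bar a/dp>0$, which holds because $d\bar a/dp\le1/2$.

Thus every solution leaves $\mathcal T$ through $F_+$, $F_-$ or the bottom, each of which is crossed transversally. The exit point is therefore continuous in the initial point. The same holds for the upper tube $\mathcal T^+=\mathcal T\cap\{p+q\ge1/10\}$. Its bottom

$$\Sigma=\mathcal T\cap\{p+q=1/10\}\cong[-\rho,\rho]\times\big([-\rho^{3/2},\rho^{3/2}]\times[0,1/10]\times\Xi\big)$$

is our cross-section.

**Step 3: leaving the tube.** The exit points of a crossing path in $\Sigma$ form a path from $F_+$ to $F_-$, with both ends at level $1/10$. These two faces are disjoint and closed. So, followed from its end on $F_+$, the exit path stays on $F_+$ until it reaches the bottom. Hence the crossing path has a subpath whose exit points lie on $F_+$, with $(p,q)$ running through $D$ from the upper edge to the lower edge.

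The distance from these exit points to $g(p,q)$ tends to zero uniformly as $\delta\to0$. Indeed, the solutions have spent a time $\tau\ge\delta^{-2}/\gamma$ in $\mathcal T$. Any limit of their exit points thus has its whole backward orbit under (4.2) in $\mathcal T$.

**Step 4: the burst.** Parametrize $\Gamma(z)$ so that it passes through $g(z)$ at time zero. Fix $n\in\{n_0,\dots,M\}$. Below, the interior of $\mathcal T$ refers to the coordinates $(p,q,\xi,\zeta)$.

For $z\in Z_n$ the captured flight enters the interior of $\mathcal T$. It cannot leave again, because $U,V>0$. By compactness there is a time $\tau_n$ at which all these flights are inside.

Choose $\eta>0$ so small that $B_n=\{|f_n|\le\eta\}$ misses both edges of $D$, and so that each $\Gamma(z)$ with $z\in B_n$ has the following two properties.

- On $[0,\tau_n]$ it has one impact on $a=0$ and then exactly $n$ impacts on $b=0$, all regular.
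- At time $\tau_n$ it lies in the interior of $\mathcal T$, at a level in $(5/6,5/4)$.

If $f_n(z)=-\eta$, the flight after the $n$-th impact on $b=0$ escapes. It cannot lie on the stable manifold, where eventually $UV>0$. It cannot leave through $F_-$, where $V<0<U$. So it leaves $\mathcal T$ through $F_+$. If $f_n(z)=\eta$, that flight returns, and it leaves through $F_-$.

By Lemma 1 and compactness, these statements transfer for small $\delta$ to the solutions of (4.1) that come from $\Sigma$ and exit through $F_+$ with $(p,q)\in B_n$. Each such solution makes a burst of type $(2,n)$ and lies in $\mathcal T^+$ a time $\tau_n$ after its exit, at a level in $(5/6,5/4)$. If $f_n=\mp\eta$ at its exit point, it then leaves $\mathcal T^+$ through $F_\pm$.

**Step 5: the return map.** Let $K_{(2,n)}$ be the set of points of $\Sigma$ that exit through $F_+$ with $(p,q)\in B_n$, and whose position a time $\tau_n$ later leaves $\mathcal T^+$ through $\Sigma$. Let $\Pi$ send such a point to this second exit point. By continuity of the exit maps, $K_{(2,n)}$ is compact and $\Pi$ is continuous on it.

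We claim that $\Pi$ stretches. By Steps 1 and 3, each crossing path has a subpath whose exit points have $(p,q)\in B_n$, with $f_n$ running from $-\eta$ to $\eta$. By Step 4, its second exit points form a path in $F_+\cup\Sigma\cup F_-$ from $F_+$ to $F_-$. Consider the first visit of this path to $F_-$ and the last earlier visit to $F_+$. The part between them is a crossing path in $\Sigma$, which proves the claim.

The impact system is symmetric, so the same construction from $F_-$ gives sets $K_{(1,n)}$ on which $\Pi$ stretches. The sets $K_s$, $s\in\mathcal A$, are disjoint, because their points produce different next bursts.

Moreover, $\Pi$ is the first return to $K=\bigcup_sK_s$ whenever it lands in $K$. During the two passages in the tube the level decreases strictly, so there is no other visit to $\Sigma$. During the burst the solution reaches a level above $5/6$ within time $\delta^2\tau_n$. It cannot then be in $K$, since a solution starting in $K$ stays at level at most $1/10$ for a time longer than $1/\gamma$. In particular, $\Pi$ is injective on $K\cap\Pi^{-1}K$.

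**Step 6: symbolic dynamics.** Repeated stretching shows that every finite word $s_0\dots s_l$ is realized by a point $w$ with $\Pi^i(w)\in K_{s_i}$. By compactness every two-sided sequence is realized. Let $\Lambda$ be the set of points with a two-sided $\Pi$-orbit in $K$. It is compact, $\Pi$ is a homeomorphism of it, and the itinerary map is continuous and onto.

A burst lasts at most $\delta^2\max_n\tau_n$. Between bursts the level falls from above $5/6$ to below $1/100$, which takes longer than $1/\gamma$. This proves (a). Applying Lemma 5 to the composition of $\Pi$ along a periodic word proves (b).

**Step 7: entropy.** During one return, the level falls from $1/10$ to at least $2r^3$, and later from at most $5/4$ to $1/10$. For small $\delta$ the return time is therefore at most

$$\frac1\gamma\log\frac{5}{8r^3}+o(1)\le\frac3\gamma\log\frac1r .$$

By (a), $\Pi|_\Lambda$ has topological entropy at least $\log|\mathcal A|$. Abramov's formula [13] says that a suspended invariant measure has entropy equal to that of the base measure divided by the mean return time. With the variational principle, this gives

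$$\liminf_{\theta\to-\infty}h(\theta)\ge\frac{\gamma\log\big(2(M-n_0+1)\big)}{3\log(1/r)} .$$

By Lemma 3 we may take $M=r^{-1/3+o(1)}$. Letting $r\to0$ proves (5.1). ∎

The reductions in Section 3 now give the following.

**Corollary.** *For all positive neuron parameters, each of the following systems has a topological horseshoe for every sufficiently negative $\theta$, and satisfies (5.1):*

1. *the gap junction pair;*
2. *the thermally sensitive pair, at every temperature;*
3. *the Josephson junction pair, for all $I_c$ and $\mu$;*
4. *every balanced network, and the higher-order ring-star network of [3].*

In particular, the reference temperature is not a threshold for the existence of chaos. The absence of chaos observed in [3] for the ring-star network with $|\theta|\le0.1$ does not extend to strong inhibition.

## 6. A note on excitatory coupling

The opposite sign can be handled by a standard Lyapunov argument, of the kind used for other neuron models by Steur *et al.* [14]. It gives an explicit threshold.

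**Proposition.** *Couple identical dML neurons by gap junctions of strength $\theta>0$ on a connected graph whose Laplacian has second smallest eigenvalue $\lambda_2$. Put $\bar g=A\alpha e^{1.032\alpha}$. If*

$$\theta\lambda_2>\frac{29}{12}+\frac{\bar g}{8\gamma},$$

*then every solution synchronizes exponentially in all three variables.*

*Proof.* The $I_i$ are bounded and the $y_i$ are bounded below. It follows in turn that $\max_ix_i$ is bounded above, the $y_i$ are bounded, and $\min_ix_i$ is bounded below. So solutions exist for all $t\ge0$.

We have $\liminf y_i\ge0$ and $\limsup I_i\le1/30$. Also $x^2(1-x)<-0.034$ for $x\ge1.032$, and the coupling does not increase the largest voltage. So eventually all $x_i\le1.032$.

Let $X_{ij},Y_{ij},J_{ij}$ be the differences of $x,y,I$ between neurons $i$ and $j$. The difference quotients of $x^2(1-x)$ are at most $1/3$. Those of $Ae^{\alpha x}$ eventually lie in $[0,\bar g]$, and those of $-S$ lie in $[0,\bar s]$, where $\bar s=50/3$. Thus

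$$\mathcal L=\sum_{i<j}\Big(\frac{X_{ij}^2}2+\frac{Y_{ij}^2}{\bar g}+\frac{J_{ij}^2}{\varepsilon\bar s}\Big)$$

eventually satisfies

$$\dot{\mathcal L}\le\sum_{i<j}\Big[\big(\tfrac13-\theta\lambda_2\big)X_{ij}^2+|X_{ij}Y_{ij}|-\frac{2\gamma}{\bar g}Y_{ij}^2+|X_{ij}J_{ij}|-\frac2{\bar s}J_{ij}^2\Big].$$

The right side is negative definite when $\theta\lambda_2>\frac13+\frac{\bar g}{8\gamma}+\frac{\bar s}8$, which is the stated condition. ∎

For the parameters of [3], $\theta\lambda_2\ge4.41$ suffices. For two neurons this holds when $\theta\ge2.21$. The synchrony observed there at $\theta=5$ and $\theta=10$ therefore occurs from every initial condition.

## 7. Conclusion

One sufficiently inhibitory gap junction makes any dML network of the form (3.1) topologically chaotic, whatever the neuron parameters. The bound $\gamma/9$ comes from two scales. A pause of length about $(3/\gamma)\log(1/r)$ brings the rescaled voltages down to size $r$, and this makes at least $r^{-1/3+o(1)}$ spike counts available for the next burst.

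Several questions remain open. The orbits constructed here are canards, and the theorem does not describe typical initial conditions. It would be useful to know whether a chaotic attractor exists, and to have an explicit value of $k_M$. Memristive coupling is not covered, because its flux variable need not stay bounded.

## Data and code availability

No data, simulations or code were used.
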